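\documentclass[12pt,a4paper]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{claim}{Claim}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{H\"aggkvist's generalisation of Evans' conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{partial latin square} of order $n$ is an $n \times n$ array, some of whose cells hold symbols from an $n$-set, with no symbol repeated in a row or column. It is \emph{completable} if its empty cells can all be filled without creating a repetition. Generalising Evans' conjecture, H\"aggkvist conjectured that a partial latin square of order $mr$ is completable whenever its filled cells lie in $m-1$ disjoint $r \times r$ subarrays. We prove this for every $r$ and every $m$ greater than an absolute constant. More generally, for large $n$ and $r \leq 10^{-9}n$, we show that a partial latin square of order $n$ is completable if its filled cells lie in disjoint square subarrays whose orders are at most $r$ and sum to at most $n-r$. The bound $n-r$ is tight.
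\end{abstract}

\section{Introduction}

Take disjoint sets of $n$ \emph{rows}, $n$ \emph{columns} and $n$ \emph{symbols}. We call these the three \emph{types} of \emph{line}. A \emph{partial latin square} of order $n$ is a set $P$ of triples $(x,y,s)$, called \emph{entries}, each consisting of a row, a column and a symbol, such that no two entries share more than one line. The entry $(x,y,s)$ \emph{fills} the \emph{cell} $(x,y)$. An \emph{extension} of $P$ is a partial latin square on the same lines that contains $P$, and $P$ is \emph{completable} if it has an extension in which every cell is filled. A \emph{block of order $r$} is a set of cells $R \times C$, where $R$ is any set of $r$ rows and $C$ is any set of $r$ columns. Two blocks are \emph{disjoint} if they have no common cell, so disjoint blocks may have some rows in common or some columns in common.

Evans' conjecture \cite{Eva} asserts that having at most $n-1$ entries is enough to make a partial latin square of order $n$ completable. It was proved for large $n$ by H\"aggkvist \cite{Hag}, and later in full by Smetaniuk \cite{Sme} and by Andersen and Hilton \cite{AndHil}. H\"aggkvist conjectured that single cells can be replaced by blocks: a partial latin square of order $mr$ should be completable whenever its filled cells lie in $m-1$ pairwise disjoint blocks of order $r$ (see \cite{DenHag,KuhDen}). We prove this for all large $m$, with a threshold that does not depend on $r$. Our main theorem also allows the blocks to have different orders.

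\begin{theorem}\label{T:main}
There is an integer $n_0$ with the following property. Let $n \geq n_0$ and $1 \leq r \leq 10^{-9}n$ be integers. If the filled cells of a partial latin square of order $n$ lie in pairwise disjoint blocks whose orders are at most $r$ and sum to at most $n-r$, then it is completable. Furthermore, for any integers $n>r=r_1 \geq \cdots \geq r_t \geq 1$ with $n-r<r_1+\cdots+r_t \leq n$, there is an uncompletable partial latin square of order $n$ whose filled cells lie in pairwise disjoint blocks of orders $r_1,\ldots,r_t$.
\end{theorem}

Putting $n=mr$ and $m_0=\max\{n_0,10^9\}$ gives the following.

\begin{corollary}\label{C:Hag}
There is an integer $m_0$ such that, for all integers $m \geq m_0$ and $r \geq 1$, every partial latin square of order $mr$ whose filled cells lie in $m-1$ pairwise disjoint blocks of order $r$ is completable.
\end{corollary}

Denley and H\"aggkvist \cite{DenHag} proved the conjecture for $m=3$. Later results restrict the positions or the contents of the blocks. Kuhl and Denley \cite{KuhDen} deduced a special case from a version of Evans' conjecture for multi-latin squares, \"Ohman \cite{Ohm} treated certain arrangements along the main diagonal, and Kuhl and Schroeder \cite{KuhSch} treated certain unions of subsquares. Another special case appears in \cite{Ake}. To our knowledge, the conjecture had not been proved for all large $m$ for any single value $r \geq 2$.

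A different line of work concerns partial latin squares in which every line is in few entries. Allsop, Bowtell, Lesgourgues and Petrova \cite{All} recently showed that, for large $n$, a bound of $0.231n$ entries per line guarantees a completion. Results of this kind do not apply directly here, since under the hypotheses of Theorem~\ref{T:main} more than $r$ lines can each be in nearly $n$ entries. Nenadov, Sudakov and Wagner \cite{NenSudWag} allow such lines, but they complete a sparse partial latin square only after increasing its order.

The \emph{leave} of a partial latin square $P$ is the tripartite graph whose vertices are the lines, with two lines of different types adjacent when no entry contains both. Completing $P$ amounts to partitioning the edges of its leave into triangles. We follow the strategy by which De Vas Gunasekara and Horsley \cite{DeVHor}, building on \cite{NenSudWag}, proved an analogue of Evans' conjecture for block designs. They show that an almost complete divisible graph can be decomposed when each of its edges is in many triangles, and they reach that situation by using a colouring argument to cover the edges at one exceptional vertex. In our setting about $r$ exceptional vertices may compete for the same few triangles, so they must be treated together. One step in doing this is the next result, which holds for all orders.

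\begin{theorem}\label{T:fill}
Let $n \geq r \geq 1$ be integers, and let $P$ be a partial latin square of order $n$ whose filled cells lie in pairwise disjoint blocks whose orders are at most $r$ and sum to at most $n-r$. Let $R$ and $C$ be the sets of nonempty rows and columns of $P$. Then $P$ has an extension in which every cell of $R \times C$ is filled.
\end{theorem}

\section{Preliminaries}

A row or column \emph{lacks} a symbol if no entry contains both. A line is \emph{complete} if it is in $n$ entries. A set $S$ of lines is \emph{completable in $P$} if $P$ has an extension in which every line in $S$ is complete. We write $N_G(u,v)$ for the set of common neighbours of $u$ and $v$ in a graph $G$. We begin with the tightness claim in Theorem~\ref{T:main}.

\begin{lemma}\label{L:tight}
Let $n>r=r_1 \geq \cdots \geq r_t \geq 1$ be integers with $n-r<r_1+\cdots+r_t \leq n$. There is an uncompletable partial latin square of order $n$ whose filled cells lie in pairwise disjoint blocks of orders $r_1,\ldots,r_t$.
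\end{lemma}

\begin{proof}
Choose the blocks so that no two share a row or a column, and fix a symbol $s$. Fill the first block with a latin square on $r$ symbols other than $s$, and put $s$ along a diagonal of every other block. In a completion, the $r$ rows of the first block would contain $s$ in $r$ distinct columns that meet no block. There are fewer than $r$ such columns.
\end{proof}

An \emph{$(n,r)$-array} is a partial latin square of order $n$ whose filled cells are exactly the cells of some pairwise disjoint blocks whose orders are at most $r$ and sum to exactly $n-r$. It suffices to consider these.

\begin{lemma}\label{L:array}
Any partial latin square satisfying the hypotheses of Theorem~\ref{T:fill} extends to an $(n,r)$-array.
\end{lemma}

\begin{proof}
Add blocks of order $1$, in rows that meet no block, until the orders sum to $n-r$. Let $(x,y)$ be an empty cell of a block. No other block meets both $x$ and $y$, so these two lines are in at most $(n-r)+r-2$ entries altogether. Hence the cell can be filled, and we repeat this until the blocks are full.
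\end{proof}

Whenever $P$ is an $(n,r)$-array we use the following notation, which always refers to $P$ itself and not to an extension. The blocks are $B_j=R_j \times C_j$ for $j \in \{1,\ldots,t\}$, and $B_j$ has order $r_j$. A line $v$ is in $f(v)$ entries, of which $f_j(v)$ lie in $B_j$, and we put
\[d(v)=n-f(v)=r+\sum_{j=1}^t\bigl(r_j-f_j(v)\bigr).\]
A row or column $v$ meets $b(v)$ blocks, so $f(v) \leq rb(v)$. It is \emph{pure} if $b(v)=1$. We let $R=\bigcup_j R_j$ and $C=\bigcup_j C_j$. The numbers of empty rows and empty columns are
\begin{equation}\label{E:empty}
e_R=n-|R|=r+\sum_{x \in R}(b(x)-1) \qquad\text{and}\qquad e_C=n-|C|=r+\sum_{y \in C}(b(y)-1).
\end{equation}
In particular $e_R,e_C \geq r$, at most $e_R-r$ rows in $R$ are not pure, and at most $e_C-r$ columns in $C$ are not pure. Finally, for a row $x$ and a set $W$ of rows, let
\[\mu_W(x)=\sum_{j:\,x \notin R_j}|R_j \cap W|.\]

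\begin{lemma}\label{L:counts}
Let $P$ be an $(n,r)$-array with leave $G$.
\begin{itemize}
\item[\textup{(a)}] $P$ has fewer than $rn$ entries.
\item[\textup{(b)}] For each line $z$, at most $rd(z)$ entries of $P$ contain two neighbours of $z$ in $G$.
\item[\textup{(c)}] If $x$ is a row, $xv \in E(G)$ and $W$ is a set of rows, then $|N_G(x,v)| \geq r+\mu_W(x)-|W|$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) holds because $\sum_j r_j^2 \leq r(n-r)$.

For (b), it is enough to see that at most $r(r_j-f_j(z))$ of the relevant entries lie in $B_j$. If $z$ is a symbol, then at most $r_j-f_j(z)$ rows in $R_j$ lack $z$. If $z$ is a row or column, then $B_j$ contributes nothing when it meets $z$, and $f_j(z)=0$ otherwise.

For (c), observe that if an entry in a block meeting $x$ contains $v$, then $v$ is a symbol and the column of that entry is already nonadjacent to $x$. Thus
\[|N_G(x,v)| \geq n-\sum_{j:\,x \in R_j}r_j-\sum_{j:\,x \notin R_j}f_j(v)=r+\sum_{j:\,x \notin R_j}\bigl(r_j-f_j(v)\bigr).\]
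Now $r_j-f_j(v)$ counts the rows in $R_j$ that share no entry of $B_j$ with $v$, and each row in $W$ shares at most one entry of $P$ with $v$. So the last sum is at least $\mu_W(x)-|W|$.
\end{proof}

We will use Hall's theorem, and K\H{o}nig's theorem that a bipartite multigraph of maximum degree at most $k$ has a proper edge colouring with $k$ colours. We also need the following two results. The first is a case of a theorem of Barber, K\"uhn, Lo, Osthus and Taylor, which incorporates a bound of Bowditch and Dukes \cite{BowDuk}. The second is due to Borodin, Kostochka and Woodall.

\begin{theorem}[{\cite[Theorem 1.2]{Bar}}]\label{T:dense}
Let $N$ be sufficiently large and let $G$ be a tripartite graph with parts of size $N$. Suppose that each vertex has equally many neighbours in the two other parts, and at least $0.97N$ in each. Then $E(G)$ can be partitioned into triangles.
\end{theorem}

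\begin{theorem}[\cite{BorKosWoo}]\label{T:BKW}
If each edge $uv$ of a bipartite graph is given a list of at least $\max\{\deg(u),\deg(v)\}$ colours, then the edges can be properly coloured from their lists.
\end{theorem}

The next lemma is our counterpart of the decomposition lemma in \cite{DeVHor}. It reduces Theorem~\ref{T:main} to completing a small set of lines that meets every edge lying in few triangles.

\begin{lemma}\label{L:finish}
Let $n$ be sufficiently large, let $r \leq 10^{-9}n$, and let $P$ be an $(n,r)$-array with leave $G$. Let $S_0$ be a set of lines, at most $2r$ of each type, that is completable in $P$. If $|N_G(u,v)| \geq 1000r$ for each $uv \in E(G)$ with $u,v \notin S_0$, then $P$ is completable.
\end{lemma}

\begin{proof}
Let $h=102r$. By Lemma~\ref{L:counts}(a), there is a set $S \supseteq S_0$ with exactly $h$ lines of each type that includes every line $v$ with $f(v)>n/100$. We complete the lines in $S_0$ and then the other lines in $S$ one at a time, adding only entries that contain a line being completed. After any of these steps, a line that is incomplete or is outside $S$ lies in at most $2h$ added entries, since each such entry contains a different line in $S$ of another type.

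Suppose that $z \in S$ is not yet complete, and let $H$ be the subgraph of the current leave induced by the neighbours of $z$. Then $H$ is bipartite with two parts of the same size $k \geq d(z)-2h$, and a perfect matching of $H$ allows us to complete $z$. For each $v \in V(H)$, neither $z$ nor $v$ is complete, so $z,v \notin S_0$ and $\deg_H(v) \geq 1000r-4h=592r$. In particular $k \geq 2h$, and so $d(z) \leq 2k$. By Lemma~\ref{L:counts}(b), the number of nonadjacent pairs of vertices from opposite parts of $H$ is at most
\[rd(z)+2hk \leq 206rk.\]
If $H$ has no perfect matching, then Hall's theorem gives subsets $A$ and $A'$ of opposite parts with $|A|+|A'|>k$ and no edges between them. The minimum degree forces both sets to have more than $592r$ vertices, and one of them has more than $k/2$. Thus $|A||A'|>296rk$, a contradiction.

So we can complete every line in $S$. These lines are then isolated in the leave. Deleting them gives a tripartite graph with parts of size $n-h$ in which each vertex has equally many neighbours in the two other parts, and at least $0.99n-2h \geq 0.97n$ in each. Theorem~\ref{T:dense} supplies the remaining entries.
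\end{proof}

To complete $S_0$ we will first add entries in $R \times C$, leaving the empty rows and columns until last. The following adaptation of Ryser's theorem \cite{Rys} says what the first stage must achieve.

\begin{lemma}\label{L:border}
Let $Q$ be an extension of an $(n,r)$-array $P$ whose filled cells lie in $R \times C$. Let $X \subseteq R$, let $Y \subseteq C$, and let $Z$ be a set of symbols. Suppose that, in $Q$,
\begin{itemize}
\item[\textup{(i)}] every cell in $(X \times C) \cup (R \times Y)$ is filled;
\item[\textup{(ii)}] for each symbol $s$, at most $e_C$ rows in $X$ and at most $e_R$ columns in $Y$ lack $s$;
\item[\textup{(iii)}] each symbol in $Z$ occurs at least $n-e_R-e_C$ times;
\item[\textup{(iv)}] each row in $R$ lacks at most $e_C$ symbols in $Z$, and each column in $C$ lacks at most $e_R$ symbols in $Z$;
\item[\textup{(v)}] there are at least $e_C(|Z|-e_R)$ pairs $(x,s) \in R \times Z$ such that $x$ lacks $s$.
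\end{itemize}
Then $X \cup Y \cup Z$ is completable in $P$.
\end{lemma}

\begin{proof}
Join a row $x \in R$ to a symbol $s$ when $x$ lacks $s$ and either $x \in X$ or $s \in Z$. By (i)--(iv), this bipartite graph has maximum degree at most $e_C$. By (v), at most $e_Re_C$ further edges are needed to raise the degree of every symbol in $Z$ to $e_C$. Add these edges between $Z$ and the $e_R$ rows outside $R$, allowing parallel edges and giving each such row degree at most $e_C$. Properly colour the edges using the $e_C$ columns outside $C$ as colours. For each edge $xs$ with $x \in R$, add the entry $(x,y,s)$, where $y$ is its colour.

Now the rows in $X$ are complete and each symbol in $Z$ occurs in every row in $R$. Every colour appears at every symbol in $Z$, and appears on at most $e_R$ of the added edges. So each column outside $C$ now lacks at most $e_R$ symbols in $Z$.

Next join a column $y$ to a symbol $s$ when $y$ lacks $s$ and either $y \in Y$ or $s \in Z$. The lines in $Y \cup Z$ have degree exactly $e_R$. All other vertices have degree at most $e_R$, by (ii), (iv) and the previous paragraph. A proper edge colouring with the rows outside $R$ as colours completes the lines in $Y \cup Z$.
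\end{proof}

\section{Proof of Theorem~\ref{T:fill}}

We regard the empty cells of $R \times C$ as the edges of a bipartite graph, to be coloured with symbols. The lists can be too short for Theorem~\ref{T:BKW}, so we use the statement that underlies Galvin's theorem \cite{Gal}. We recall his argument for convenience.

\begin{lemma}[\cite{Gal}]\label{L:Galvin}
Let $H$ be a bipartite graph with a linear order on the edges at each vertex. Suppose that each edge has a list of colours whose size exceeds the total number of edges that precede it at its two ends. Then the edges can be properly coloured from their lists.
\end{lemma}

\begin{proof}
Choose a colour $c$ that is in some list. By the stable marriage theorem, the edges whose lists contain $c$ include a matching $M$ such that each of the others is preceded, at one of its ends, by an edge of $M$. Give $M$ colour $c$, delete $M$ from $H$, and delete $c$ from all lists. The hypothesis still holds, so the result follows by induction.
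\end{proof}

\begin{proof}[\textup{\textbf{Proof of Theorem~\ref{T:fill}}}]
By Lemma~\ref{L:array} we may assume that $P$ is an $(n,r)$-array. Let $H$ be the bipartite graph with parts $R$ and $C$ in which $xy$ is an edge when the cell $(x,y)$ is empty. The list of $xy$ consists of the symbols lacked by both $x$ and $y$, so it has size at least $n-f(x)-f(y)$.

Arrange the blocks in a cyclic order, and for each $v \in R \cup C$ choose a block meeting $v$ as its \emph{home}. For an edge $vw$ of $H$, no block meets both $v$ and $w$. Define the \emph{class of $vw$ at $v$} to be the first block after the home of $v$ that meets $w$, and let $I(v,w)$ be the arc of blocks that come strictly after the home of $v$ and strictly before this class. No block in $I(v,w)$ meets $w$.

The arcs $I(v,w)$ and $I(w,v)$ are disjoint. Otherwise, move backwards from a common block until reaching one of the two homes, say that of $v$. The homes are distinct, so this block is in $I(w,v)$. But it meets $v$, which is impossible.

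At most $r_j$ edges have class $B_j$ at $v$, and none do if $B_j$ meets $v$. So splitting each vertex of $H$ into one vertex for each class gives a bipartite graph of maximum degree at most $r$. Let $\varphi$ be a proper edge colouring of that graph with colours $1,\ldots,r$. Order the edges at each vertex $v$ of $H$ by class, following the cyclic order from the home of $v$. Within a class, use increasing order of $\varphi$ if $v$ is a row and decreasing order of $\varphi$ if $v$ is a column.

Consider an edge $xy$. At most $(\varphi(xy)-1)+(r-\varphi(xy))=r-1$ edges precede it within its two classes. Each nonempty earlier class at $x$ is a block in $I(x,y)$ that meets neither $x$ nor $y$, and the same holds at $y$ with $I(y,x)$. These arcs are disjoint, and the orders of the blocks meeting neither $x$ nor $y$ sum to $n-r-f(x)-f(y)$. Thus at most $n-f(x)-f(y)-1$ edges precede $xy$, and Lemma~\ref{L:Galvin} gives the required extension.
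\end{proof}

\section{Proof of Theorem~\ref{T:main}}

Our choice of the set $S_0$ in Lemma~\ref{L:finish} depends on how many rows and columns are heavily filled. If many rows are, then $S_0$ will be a set of rows that meet nearly the same blocks, and Lemma~\ref{L:rows} shows that it is completable. If few rows and few columns are, then $S_0$ will also include the most frequent symbols, and we use Lemmas~\ref{L:place} and~\ref{L:symbols}. In both cases the main difficulty is that $S_0$ may have slightly more than $r$ lines of one type, while there may be only $r$ empty rows or columns.

\begin{lemma}\label{L:rows}
Let $P$ be an $(n,r)$-array, let $\kappa \geq 1$, and let $X$ be a set of rows such that $b(x) \geq 100\kappa$ and $\mu_X(x) \leq \kappa r$ for each $x \in X$. Then $|X| \leq 1.01r$ and $X$ is completable in $P$.
\end{lemma}

\begin{proof}
By Theorem~\ref{T:fill}, we can extend $P$ by filling exactly the empty cells of $X \times C$. In such an extension, let $a(s)$ be the number of rows in $X$ that lack the symbol $s$. Choose the extension $Q$ to minimise $\sum_s\max\{0,a(s)-e_C\}$. By Lemma~\ref{L:border} with $Y=Z=\emptyset$, the set $X$ is completable if this sum is zero. Let $\delta=|X|-r$. We are finished if $\delta \leq 0$, so assume that $\delta \geq 1$.

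Let $w_j=|R_j \cap X|$, and let $x_0$ be a row in $X$ with $b(x_0)$ least. Then
\[(r+\delta)b(x_0) \leq \sum_{j=1}^t w_j \leq \kappa r+\sum_{j:\,x_0 \in R_j}w_j, \qquad\text{so}\qquad \delta b(x_0)+\sum_{j:\,x_0 \in R_j}(r-w_j) \leq \kappa r.\]
It follows that $\delta \leq r/100$. Call $B_j$ a \emph{main} block if $w_j \geq 0.9r$. The same inequality shows that at most $10\kappa$ of the blocks meeting $x_0$ are not main, so there are at least $90\kappa$ main blocks. Each main block misses at least $\delta$ rows in $X$, and each row $x \in X$ misses at most $\kappa/0.9$ main blocks because $\mu_X(x) \leq \kappa r$. Hence at least $81\delta$ rows in $X$ miss a main block.

Suppose for a contradiction that $a(s)>e_C$ for some symbol $s$. Then $s$ occurs in fewer than $\delta$ rows in $X$. Also $e_C<r+\delta$, so fewer than $\delta$ columns in $C$ are not pure. Let $x$ be one of the at least $80\delta$ rows in $X$ that lack $s$ and miss a main block, say $B_j$. For each pure column $y \in C_j$, the cell $(x,y)$ is empty in $P$. If such a column contains $s$ in $Q$, then it does so in a row in $X$ or in one of the at most $0.1r$ rows in $R_j \setminus X$. So at least $0.8r-2\delta \geq r/2$ pure columns in $C_j$ lack $s$. In total, there are at least $40\delta r$ entries of $Q \setminus P$ whose row and column both lack $s$.

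Each row in $X$ lacks exactly $e_C$ symbols, so at most $|X|$ symbols $s'$ have $a(s') \geq e_C$. Together they occur at most $\delta|X|<40\delta r$ times in the rows in $X$. Thus one of the entries found above has a symbol $s'$ with $a(s')<e_C$. Replacing $s'$ with $s$ in that entry contradicts the choice of $Q$.
\end{proof}

We call an $(n,r)$-array \emph{scattered} if $r \leq 10^{-9}n$ and the inequality $f(v) \geq n/200$ holds for fewer than $r/1000$ rows $v$ and for fewer than $r/1000$ columns $v$. For a scattered array, let $X$ and $Y$ be the sets of rows and of columns with $f(v) \geq n/100$, and let $Z$ be the set of symbols with $d(s) \leq 0.03n$. Using Lemma~\ref{L:counts}(a), we have
\begin{equation}\label{E:sizes}
|X|,|Y|<r/1000 \qquad\text{and}\qquad |Z| \leq 1.04r.
\end{equation}

We first arrange condition (iii) of Lemma~\ref{L:border}. The idea is to place half of the symbols in $Z$ above the blocks and the other half below them, so that the two halves do not compete for cells. A small preliminary adjustment allows us to avoid $X$ and $Y$.

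\begin{lemma}\label{L:place}
Let $P$ be a scattered $(n,r)$-array. There is an extension $P \cup M$ of $P$ such that each entry in $M$ has its symbol in $Z$ and its cell in $(R \setminus X) \times (C \setminus Y)$, and each symbol in $Z$ occurs at least $n-e_R-e_C$ times in $P \cup M$.
\end{lemma}

\begin{proof}
By transposing, we may assume that $|X| \geq |Y|$. Let $\rho=|X|$, so $r>1000\rho$. Partition $Z$ into sets $Z_1$ and $Z_2$ whose sizes differ by at most one. By \eqref{E:sizes}, each has size at most $r$, and at most $0.53r$ if $\rho \geq 1$. So in either case each has size at most $r-9\rho$. We describe the construction for $Z_1$. The construction for $Z_2$ is the same with the order of $B_1,\ldots,B_t$ reversed.

The \emph{level} of a row $x \in R$ is the greatest $j$ such that $x \in R_j$. Let $U_i=C_1 \cup \cdots \cup C_i$. For a fixed symbol $s \in Z_1$ and each $i \in \{1,\ldots,t\}$, let $w_i$ be the number of rows of level $i$ that lack $s$, let $c_i$ be the number of columns outside $U_i$ that lack $s$ (including the empty columns), and put
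\[\lambda_i=c_i-\sum_{j>i}w_j.\]
Note that $w_i \leq r$. Let $p_i=r_1+\cdots+r_i-|U_i|$, let $q_i$ be the number of occurrences of $s$ that are in a block $B_j$ with $j>i$ and in a column in $U_i$, and let $\xi_i=r_i-f_i(s)-w_i$. These three numbers are nonnegative. Since $c_i=n-|U_i|-\sum_{j>i}f_j(s)+q_i$, we have
\begin{equation}\label{E:lambda}
\lambda_i=r+p_i+q_i+\sum_{j>i}\xi_j \geq r.
\end{equation}

\textbf{Step 1:} We find an extension $P \cup M_0$, with the new entries in $R \times C$, in which each row receives at most $7\rho$ symbols from $Z_1$, at most $7\rho$ from $Z_2$, and no others. For each $s \in Z_1$, the values $\lambda'_i$ and $w'_i$ of $\lambda_i$ and $w_i$ in this extension will satisfy
\begin{equation}\label{E:goal}
\lambda'_i \geq \max\{r,\,w'_i+10\rho\} \quad\text{for each $i \in \{1,\ldots,t\}$,}
\end{equation}
and the corresponding inequalities will hold for $Z_2$. We treat the symbols in $Z$ in turn.

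Fix $s \in Z_1$, and call $i$ \emph{bad} if $\lambda_i<w_i+10\rho$. If no index is bad, which is always so when $\rho=0$, we add no entries containing $s$. Otherwise let $i_0$ and $i_1$ be the least and greatest bad indices. We will add $10\rho$ entries containing $s$, in rows of level $i_1$ and columns in $U_{i_0}$. This decreases no $\lambda_i$, increases $\lambda_i$ by $10\rho$ for $i_0 \leq i<i_1$, and decreases $w_{i_1}$ by $10\rho$. So it achieves \eqref{E:goal}.

We choose these entries one at a time. By \eqref{E:lambda}, each bad index $i$ satisfies
\begin{equation}\label{E:bad}
w_i>r-10\rho \qquad\text{and}\qquad p_i+q_i+\sum_{j>i}\xi_j<10\rho.
\end{equation}
So more than $0.99r$ rows of level $i_1$ lack $s$ in $P$. Fewer than $0.01r$ of them have since received $s$, fewer than $0.001r$ have $f(x) \geq n/200$, and at most $\frac{10}{7}|Z_1|<0.76r$ have already received $7\rho$ symbols from $Z_1$. Let $x$ be one of the others.

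Each row $x' \in X$ has $f(x')-f(x)>n/200$, and so meets at least $102$ blocks that miss $x$. Now $\xi_j$ counts the rows in $R_j$ other than those that contain $s$ within $B_j$ and those of level $j$ that lack $s$. Hence $x'$ is counted by $\xi_j$ for all but at most two of the blocks $B_j$ that it meets, and $\sum_{j:\,x \notin R_j}\xi_j \geq 100\rho$. Applying \eqref{E:bad} with $i=i_0$, we obtain
\[\sum_{j \leq i_0:\,x \notin R_j}\bigl(r_j-f_j(s)\bigr) \geq 90\rho.\]
The left side counts the pairs $(j,y)$ such that $j \leq i_0$, $x \notin R_j$, $y \in C_j$, and $y$ does not contain $s$ within $B_j$. For at most $2p_{i_1}$ of these pairs, $y$ meets two or more of $B_1,\ldots,B_{i_1}$. The remaining pairs have distinct columns $y$. For each of these columns the cell $(x,y)$ is empty in $P$, because $x$ has level $i_1$, and at most $q_{i_1}$ of them contain $s$ in $P$. By \eqref{E:bad}, $2p_{i_1}+q_{i_1}<20\rho$. Thus, in $P$, at least $70\rho$ columns $y \in U_{i_0}$ lack $s$ and have $(x,y)$ empty. The entries added so far rule out at most $10\rho+14\rho$ of them, so we can add a suitable entry $(x,y,s)$.

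\textbf{Step 2:} Fix a set $D$ of $2\rho$ columns outside $C$. We extend $P \cup M_0$ by a set $M_1$ of entries that avoid $D$, so that each symbol in $Z_1$ occurs in every row in $R$. We treat the levels in the order $t,t-1,\ldots,1$. At level $i$, join each row $x$ of that level to each symbol $s \in Z_1$ that it lacks. The list of the edge $xs$ consists of the columns $y \notin U_i \cup D$ that currently lack $s$ and have $(x,y)$ currently empty.

The earlier levels used $\sum_{j>i}w'_j$ columns for $s$. The entries of $P$ in row $x$ lie in columns in $U_i$, and so do the entries of $M_0$ in row $x$ with symbols in $Z_1$. Thus at most $7\rho$ cells of row $x$ outside these columns are filled. By \eqref{E:goal}, the list of $xs$ has size at least
\[\lambda'_i-9\rho \geq \max\{r-9\rho,\,w'_i\} \geq \max\{\deg(x),\deg(s)\}.\]
So Theorem~\ref{T:BKW} provides the entries for level $i$.

\textbf{Step 3:} Starting again from $P \cup M_0$, construct a set $M_2$ for $Z_2$ in the same way. If $M_1$ fills a cell $(x,y) \in R \times C$, then every block meeting $x$ has a smaller index than every block meeting $y$. The reverse holds for $M_2$. So $M_1$ and $M_2$ fill no common cell of $R \times C$, and they have no symbol in common.

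Let $M$ consist of the entries of $M_0 \cup M_1 \cup M_2$ whose cells are in $(R \setminus X) \times (C \setminus Y)$. Then $P \cup M$ is a partial latin square. For $k \in \{1,2\}$, a symbol in $Z_k$ occurs $n-e_R$ times in $P \cup M_0 \cup M_k$, and at most $(e_C-2\rho)+|X|+|Y| \leq e_C$ of these occurrences have been discarded.
\end{proof}

The remaining conditions of Lemma~\ref{L:border} can now be obtained by local exchanges.

\begin{lemma}\label{L:symbols}
If $P$ is a scattered $(n,r)$-array, then $X \cup Y \cup Z$ is completable in $P$.
\end{lemma}

\begin{proof}
Let $\delta=|Z|-r$, so $\delta \leq 0.04r$. A \emph{$Z$-entry} is an entry whose symbol is in $Z$. Note that no line in $X \cup Y$ is pure. By Theorem~\ref{T:fill}, there is an extension $P \cup F$ in which $F$ fills exactly the empty cells of $(X \times C) \cup (R \times Y)$. Choose $F$ to have as few $Z$-entries as possible.

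\begin{claim}
If $e_C<|Z|$, then each row $x \in X$ with $f(x)<n/50$ has at most $\delta$ $Z$-entries of $F$ in pure columns.
\end{claim}

\noindent\textbf{Proof of claim.} Suppose otherwise, and let $(x,y,s)$ be one of these entries. In $P \cup F$, row $x$ lacks exactly $e_C \geq r$ symbols, and fewer than $r$ of them are in $Z$. So it lacks a symbol $s' \notin Z$. More than $0.03n$ columns lack $s'$ in $P$. Hence at least
\[0.03n-f(x)-e_C-|Y|-|X|>2r\]
columns $y' \in C \setminus Y$ lack $s'$ in $P \cup F$ and have $(x,y')$ filled by $F$. Column $y$ contains at most $r+|X| \leq 2r$ symbols, so for one of these columns $y'$ we have $(x,y',s'') \in F$ where $y$ lacks $s''$. Replacing $(x,y,s)$ and $(x,y',s'')$ with $(x,y,s'')$ and $(x,y',s')$ reduces the number of $Z$-entries. This contradiction proves the claim.\smallskip

Call a set $M$ of further $Z$-entries \emph{suitable} if their cells lie in $(R \setminus X) \times (C \setminus Y)$ and $P \cup F \cup M$ is a partial latin square satisfying (iii) of Lemma~\ref{L:border}. To see that a suitable set exists, take the set given by Lemma~\ref{L:place} and delete each entry that shares two lines with an entry of $F$. An entry of $F$ has its row in $X$ or its column in $Y$, so it causes at most one deletion, and the deleted entry has the same symbol. Thus adding $F$ and making these deletions does not reduce the number of occurrences of any symbol.

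The \emph{excess} of a row in $R$ that lacks $a$ symbols in $Z$ is $\max\{0,a-e_C\}$, and that of a column in $C$ that lacks $a$ symbols in $Z$ is $\max\{0,a-e_R\}$. Choose a suitable $M$ so that the total excess in $Q=P \cup F \cup M$ is least and, subject to this, $|M|$ is least. We show that $Q$ satisfies the conditions of Lemma~\ref{L:border}. Conditions (i) and (iii) hold by construction, and (ii) holds by \eqref{E:sizes}. If $\delta \leq 0$ then (iv) and (v) are trivial, so assume that $\delta \geq 1$.

Call a row or column \emph{poor} if it has at most $\delta$ $Z$-entries in $Q$. A poor row lacks at least $r$ symbols in $Z$, so there are at most $0.03n|Z|/r \leq 0.032n$ poor rows. Hence
\begin{equation}\label{E:poor}
\text{at most $0.032\delta n$ entries of $M$ are in poor rows,}
\end{equation}
and the same bound holds for columns. A row or column that is not poor still has excess zero after losing one entry.

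\textbf{Condition (iv).} By symmetry we need only consider rows. Suppose that $x \in R$ lacks more than $e_C$ symbols in $Z$. Then $x \notin X$, row $x$ has fewer than $\delta$ $Z$-entries, and $e_C<|Z|$. So the claim applies, and fewer than $\delta$ columns in $C$ are not pure. Let $C'$ be the set of pure columns $y$ such that $(x,y)$ is empty in $Q$. Then
\[n-|C'| \leq e_C+\delta+f(x)+\delta \leq n/100+2r.\]
For $x' \in X$, consider the entries in row $x'$ and columns in $C'$. Let $\alpha(x')$ be the number of these that are in $P$ and are not $Z$-entries, and let $\beta(x')$ be the number that are $Z$-entries of $F$. If $f(x')<n/50$, then $\beta(x') \leq \delta$ by the claim. Otherwise $P$ has at least $n/100-2r \geq |Z|$ entries in these cells, and so $\alpha(x') \geq \beta(x')$ because a row has at most $|Z|$ $Z$-entries.

Each column in $C'$ has at most $r$ entries in $P$, and its entries in $F$ are all in rows in $X$. Therefore the number of pairs $(y,s) \in C' \times Z$ such that $y$ lacks $s$ in $P \cup F$ is at least
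\[\delta|C'|+\sum_{x' \in X}\bigl(\alpha(x')-\beta(x')\bigr) \geq \delta(|C'|-|X|) \geq 0.9\delta n.\]
For at most $0.03\delta n$ of these pairs, $s$ occurs in row $x$ of $Q$. So by \eqref{E:poor} we can choose such a pair $(y,s)$ so that $x$ lacks $s$ and no entry of $M$ in a poor row contains both $y$ and $s$. Delete the entry of $M$ containing $y$ and $s$, if there is one, and add $(x,y,s)$. The new set is suitable, the excess of $x$ has decreased, and no excess has increased. This contradicts the choice of $M$.

\textbf{Condition (v).} Let $T$ be the number of pairs $(x,s) \in R \times Z$ such that $x$ lacks $s$ in $Q$. Condition (v) is trivial if $|Z| \leq e_R$. It also holds if $|Z| \leq e_C$, because each symbol occurs at most $|C|$ times and so $T \geq |Z|(e_C-e_R) \geq e_C(|Z|-e_R)$. So assume that $e_R,e_C<|Z|$, and suppose for a contradiction that (v) fails. Then $T<\delta e_C$.

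Call a symbol in $Z$ \emph{tight} if it occurs exactly $n-e_R-e_C$ times in $Q$. Each tight symbol contributes $e_C$ to $T$, so there are fewer than $\delta$ of them. By the minimality of $|M|$, each entry of $M$ has a tight symbol, a poor row or a poor column. So \eqref{E:poor} gives
\[|M| \leq 0.03\delta n+0.064\delta n<0.1\delta n.\]
By \eqref{E:empty} we have $|X|,|Y|<\delta$, and so $F$ has at most $2\delta|Z|$ $Z$-entries. Also by \eqref{E:empty}, there are at least $n-2r$ pure rows, and each of them lacks at least $\delta$ symbols from $Z$ in $P$. Thus
\[T \geq \delta(n-2r)-2\delta|Z|-0.1\delta n>\delta e_C,\]
a contradiction. So Lemma~\ref{L:border} applies to $Q$.
\end{proof}

It remains to check that the sets we can complete meet every edge of the leave that lies in few triangles.

\begin{proof}[\textup{\textbf{Proof of Theorem~\ref{T:main}}}]
Lemma~\ref{L:tight} provides the uncompletable examples. By Lemma~\ref{L:array}, we need to complete an $(n,r)$-array $P$ with $n$ large and $r \leq 10^{-9}n$. Let $G$ be its leave.

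\textbf{Case 1:} Suppose that $P$ is scattered. Let $S_0=X \cup Y \cup Z$. This set is completable in $P$ by Lemma~\ref{L:symbols}, and has at most $2r$ lines of each type by \eqref{E:sizes}. Let $uv$ be an edge of $G$ with $u,v \notin S_0$. One of its ends, say $u$, is a row or column, so $f(u)<0.01n$ and $f(v)<0.97n$. Hence $|N_G(u,v)| \geq n-f(u)-f(v) \geq 1000r$, and $P$ is completable by Lemma~\ref{L:finish}.

\textbf{Case 2:} Suppose that $P$ is not scattered. By transposing, we may assume that the set $W_0$ of rows $x$ with $f(x) \geq n/200$ has size at least $r/1000$. Let $W$ be the set of rows $x$ with $f(x) \geq n/400$, so $|W| \leq 400r$ by Lemma~\ref{L:counts}(a). Let $S_0$ be the set of rows $x$ with $\mu_W(x) \leq 1400r$.

If $x$ is a row outside $W$, then each row in $W_0$ meets at least $n/(400r)$ blocks that miss $x$, and so
\[\mu_W(x) \geq \frac{r}{1000}\cdot\frac{n}{400r} \geq 2500r.\]
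Thus $S_0 \subseteq W$, and each $x \in S_0$ satisfies $\mu_{S_0}(x) \leq 1400r$ and $b(x) \geq n/(400r) \geq 140000$. By Lemma~\ref{L:rows} with $\kappa=1400$, we have $|S_0| \leq 2r$ and $S_0$ is completable in $P$.

By Lemma~\ref{L:counts}(c), each edge of $G$ at a row outside $S_0$ is in at least $r+1400r-400r$ triangles. Each edge of $G$ between a column and a symbol forms a triangle with every empty row, and by \eqref{E:empty}
\[e_R \geq \frac{r}{1000}\Bigl(\frac{n}{200r}-1\Bigr) \geq 1000r.\]
So $P$ is again completable by Lemma~\ref{L:finish}.
\end{proof}

\section{Conclusion}

Our results do not settle H\"aggkvist's conjecture when $r \geq 2$ and $4 \leq m<m_0$. We have not tried to optimise the constant $10^{-9}$, but small values of $m$ will need a different method, because the exceptional lines can then make up a large proportion of all lines. The only inexplicit constant in the proof comes from Theorem~\ref{T:dense}, so an explicit version of that theorem would give an explicit $m_0$.

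It is natural to ask whether the first part of Theorem~\ref{T:main} holds for all $n \geq r$. By Ryser's theorem \cite{Rys}, this is equivalent to asking whether, for every $(n,r)$-array, the filling of $R \times C$ in Theorem~\ref{T:fill} can be chosen so that each symbol occurs at least $|R|+|C|-n$ times. One could also try to describe the uncompletable partial latin squares whose block orders sum to $n-r+1$, as Andersen and Hilton \cite{AndHil} did for $r=1$.

\end{document}
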